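\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cpt}{\mathfrak{su}(2)\oplus\mathfrak{u}(1)}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1:}}
\newcommand{\pf}{\par\medskip\noindent\textit{Proof:} }
\newcommand{\rmk}{\par\medskip\noindent\textit{Remark:} }
\newcommand{\done}{\ $\lozenge$\par\medskip}

\title{Nearly-K\"{a}hler $6$-Manifolds of Cohomogeneity Two:\\ Symmetry Groups and a Monge--Amp\`{e}re Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine which connected Lie groups act with cohomogeneity two on nearly-K\"{a}hler $6$-manifolds, making no assumption on the orbits. They are the $4$-dimensional groups, with exactly two Lie algebras excepted. The principal orbits are coisotropic if and only if the group is unimodular. For every such group, we parametrize the germs of invariant structures by a point of a $9$-manifold and two convergent power series in one variable.

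For $\cpt$, the Lie algebra of all complete examples, we identify the structures with pseudo-holomorphic curves, reduce them to one explicit elliptic Monge--Amp\`{e}re equation, and give an obstruction to a Weierstrass formula. Finally, we show that a compact simply-connected example is diffeomorphic to $\Sph^3\times\Sph^3$ or has an anti-holomorphic isometric involution.
\end{abstract}

\tableofcontents

\section{Introduction}

A nearly-K\"{a}hler structure on a connected $6$-manifold $M$ is an $\SU(3)$-structure whose $2$-form $\Omega$ and complex volume form $\Upsilon$ satisfy
\begin{equation*}
d\Omega=3\im\Upsilon,\qquad d\re\Upsilon=2\,\Omega\wedge\Omega. \tag{1.1}
\end{equation*}
The cone over $M$ then has holonomy in $\mathrm{G}_2$ \cite{Bar}, and $M$ is Einstein with positive scalar curvature. Until recently, the known compact simply-connected examples were the four homogeneous ones \cite{But} and two of cohomogeneity one, due to Foscolo and Haskins \cite{FH}.

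By a \textit{cohomogeneity-two action} we mean a faithful proper action of a connected Lie group $G$ that preserves $(\Omega,\Upsilon)$ and has $4$-dimensional principal orbits. We write $\g$ for the Lie algebra of $G$. An orbit is \textit{coisotropic} if $\Omega\wedge\Omega$ restricts to zero on it. The study of these actions was begun by Madnick.

\head{Theorem (Madnick \cite{Mad})} Consider cohomogeneity-two actions on nearly-K\"{a}hler $6$-manifolds.

(a) Completeness forces the principal orbits to be coisotropic and $\g$ to be $\cpt$.

(b) Coisotropic principal orbits force $\g$ to be non-abelian of dimension $4$.

(c) The coisotropic structures fall into three types. Those of Types I and II, for which $\g$ is solvable, and those of Type III with $\g=\cpt$, exist locally. Their generality is two functions of one variable.
\medskip

Madnick's motivating question was whether compact simply-connected examples of cohomogeneity two exist. Zhou \cite{Zhou} has now constructed infinitely many on $\Sph^2\times\Sph^4$ by gluing, and has announced others. These works leave the local theory incomplete. They do not treat non-coisotropic orbits or the rest of Type III, and they do not say which groups occur. They also leave open four questions in \cite{Mad} about the underlying PDE.

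\subsection{Methods and Main Results}

Our first two theorems complete the local classification, with no hypothesis on the orbits or the type. Let $\mathfrak{r}=\R\ltimes_{\mathrm{Id}}\R^3$ be the Lie algebra of the group of translations and dilations of $\R^3$.

\head{Theorem 1.1} Let $G$ be a connected Lie group.

(a) There is a cohomogeneity-two action of $G$ on some nearly-K\"{a}hler $6$-manifold if and only if $\dim G=4$ and $\g$ is isomorphic to neither $\R^4$ nor $\mathfrak{r}$.

(b) Every such action is free on the principal orbits.

(c) The principal orbits are all coisotropic if and only if $\g$ is unimodular.
\medskip

For example, $\mathrm{SL}_2(\R)\times\R$ occurs, and every non-unimodular $\g\neq\mathfrak{r}$ of dimension $4$ gives non-coisotropic examples.

The restrictions of $\Omega$ and $\re\Upsilon$ to the principal orbit through $p$ define a point $z(p)$ of an explicit $9$-manifold $Z\subset\Lambda^2\g^*\times\Lambda^3\g^*$. We show that $z$ obeys an underdetermined ODE along curves normal to the orbits, and that this ODE is exactly the constraint for the Cauchy problem solved by Conti \cite{Conti}. This gives the generality statement as an actual bijection, without machine computation.

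\head{Theorem 1.2} Let $G$ be any of the groups in Theorem 1.1(a), and let $z_0\in Z$. The germs $(M,p)$ of $G$-invariant nearly-K\"{a}hler structures with $z(p)=z_0$, up to equivariant isomorphism, are in bijection with pairs of convergent real power series in one variable.
\medskip

Madnick asked whether cohomogeneity-two structures can be recovered from (1) an elliptic system on a surface, (2) pseudo-holomorphic curves, (3) a single second-order elliptic equation, or (4) a Weierstrass formula. We address these questions for the algebra that matters for complete metrics. Let $X_0,\dots,X_3$ be the Killing fields of a standard basis of $\cpt$, with $X_0$ central. Define $a,b,c\colon M\to\R^3$ and $f\colon M\to\R$ by
$$a_i=\Omega(X_0,X_i),\quad b_i=\Omega(X_j,X_l),\quad c_i=-\re\Upsilon(X_0,X_j,X_l),\quad f=\re\Upsilon(X_1,X_2,X_3),$$
where $(i,j,l)$ is cyclic. In this case, the answer to (1), (2) and (3) is yes.

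\head{Theorem 1.3} Let $\g=\cpt$.

(a) The function $k=a\cdot c$ is constant.

(b) Either $b\cdot c\neq0$ on a dense open set, or an open subset of $M$ is locally of cohomogeneity at most one.

(c) Structures with $b\cdot c\neq0$ correspond locally and bijectively to the positive pseudo-holomorphic curves that lie in a level set of $k$ in an explicit almost-complex $6$-manifold.

(d) These curves are locally the positive solutions of one elliptic Monge--Amp\`{e}re equation, namely (5.8) or its partial Legendre transform.
\medskip

The answer to (4) is no, in the following sense, which is made precise in \S5.4.

\head{Theorem 1.4} No fixed real-analytic expression in finitely many holomorphic functions represents $f$ for all local deformations of the homogeneous $\Sph^3\times\Sph^3$ with its free $\SU(2)\times\mathrm{U}(1)$-action.
\medskip

The constant $k$ also has a global consequence.

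\head{Theorem 1.5} Let $M$ be a compact simply-connected nearly-K\"{a}hler $6$-manifold with a cohomogeneity-two action.

(a) If every orbit is $4$-dimensional, then $M$ is diffeomorphic to $\Sph^3\times\Sph^3$.

(b) Otherwise $k=0$, and $M$ has an isometric involution $\sigma$ with $\sigma^*\Omega=-\Omega$ and $\sigma^*\Upsilon=\overline{\Upsilon}$. Its fixed set contains a closed totally geodesic Lagrangian submanifold that meets every orbit.
\medskip

Zhou imposes an anti-holomorphic symmetry in order to remove an obstruction to gluing. Part (b) shows that such a symmetry is always present.

The functions $a,b,c,f$ are modeled on the multi-moment maps of Madsen and Swann \cite{MS}, used in nearly-K\"{a}hler geometry by Russo and Swann \cite{RS}. The closest precedent for Theorem 1.3(d) is the three-variable Monge--Amp\`{e}re equation of Moroianu and Nagy \cite{MN} for $T^3$-invariant structures. It does not apply here, because $\cpt$ has rank two. We do not classify the compact examples, and Theorem 1.4 does not exclude formulas that degenerate at the homogeneous structure.

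\subsection{Organization}

In \S2, we recall the Cauchy problem. In \S3, we introduce $Z$ and prove Theorem 1.1(b) (labeled Lemma 3.1) and Theorem 1.1(c) (labeled Proposition 3.3). In \S4, we prove Theorem 1.2 (labeled Theorem 4.2), which with Proposition 3.4 gives Theorem 1.1(a). Section 5 contains Theorem 1.3 (labeled Lemma 5.1, Theorem 5.3 and Proposition 5.4) and Theorem 1.4 (labeled Theorem 5.5). Theorem 1.5 is proved in \S6.

\head{Notation} We abbreviate $\omega^i\wedge\omega^j$ to $\omega^{ij}$, and so on. The frame dual to $(\omega^i)$ is $(e_i)$. ``Analytic'' means real-analytic.

\section{The Cauchy Problem}

The standard $\SU(3)$-structure on $\R^6$ is
$$\Omega=\omega^{14}+\omega^{25}+\omega^{36},\qquad \Upsilon=(\omega^1+i\omega^4)\wedge(\omega^2+i\omega^5)\wedge(\omega^3+i\omega^6).$$
A nearly-K\"{a}hler metric is analytic in harmonic coordinates \cite{DK}. So are its Killing fields, and so are $\Omega$ and $\Upsilon$, which come from parallel forms on the cone.

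A pair of forms on a $5$-manifold $N$ is \textit{nearly hypo} \cite{FIMU} if it satisfies (1.1) and is, at each point, the pullback of the standard pair by a linear injection into $\R^6$. This injection is unique up to $\SU(3)$. Every hypersurface of a nearly-K\"{a}hler $6$-manifold is nearly hypo. We use the following converse, which is the local form of \cite[Theorem 19]{Conti}; see also \cite[\S3]{FIMU}.

\head{Theorem 2.1 (Conti)} Near each point, an analytic nearly hypo structure is induced by an analytic embedding as a hypersurface in a nearly-K\"{a}hler $6$-manifold.

\head{Lemma 2.2} An analytic isomorphism between the structures induced on two analytic hypersurfaces extends locally, along normal geodesics, to the ambient nearly-K\"{a}hler manifolds. Left-invariant analytic data on $I\times G$, with $I$ a small interval, extend to a left-invariant structure on $I\times I'\times G$. The extension depends analytically on analytic parameters.

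\pf Orient $N$, and let $r$ be the resulting signed distance from $N$. Write $\Omega=\Omega_r+dr\wedge\alpha$ and $\Upsilon=\Upsilon_r+dr\wedge\beta$. By uniqueness of the injection, $\alpha$ and $\beta$ are fixed analytic functions of the values of $(\Omega_r,\Upsilon_r)$. Equations (1.1) and $d\im\Upsilon=0$ give
$$\partial_r\Omega_r=d_N\alpha+3\im\beta,\qquad \partial_r\Upsilon_r=d_N\beta+4\,\alpha\wedge\Omega_r.$$
These determine the Taylor series in $r$, which proves the first claim. For left-invariant data the Taylor coefficients are left-invariant, which proves the second.

For the third, extend the functions $\alpha,\beta$ analytically to all nearby pairs of forms and apply the Cauchy--Kovalevskaya theorem with parameters. By uniqueness, its solution agrees with that of Theorem 2.1.\done

\section{The Principal Orbits}

\subsection{Frame Adaptation}

Fix a cohomogeneity-two action. Let $M^\circ$ be the union of the principal orbits, which is open, dense and connected. Put $\Sigma=M^\circ/G$.

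\head{Lemma 3.1} The group $G$ acts freely on $M^\circ$, so $\dim G=4$. At each $p\in M^\circ$ there are an orthonormal coframe with $T_p(Gp)=\ker(\omega^1,\omega^2)$, and numbers $s,t$ with $t>0$ and $s^2+t^2=1$, such that
\begin{align*}
\Omega&=t(\omega^{14}+\omega^{25})-s(\omega^{12}-\omega^{45})+\omega^{36}, \tag{3.1}\\
\Upsilon&=\left[s(\omega^{14}+\omega^{25})+t(\omega^{12}-\omega^{45})+i(\omega^{15}-\omega^{24})\right]\wedge(\omega^3+i\omega^6).
\end{align*}
The orientation $\omega^{3456}$ of the orbit may be prescribed.

\pf If $T_p(Gp)$ were complex, then $\Upsilon$ would vanish on the whole orbit and $\Omega\wedge\Omega$ would not, contradicting (1.1) (cf.\ \cite{Bry}). Hence an orthonormal basis $n_1,n_2$ of the normal plane is independent over $\C$. Since $p$ is principal, its stabilizer fixes $n_1$ and $n_2$. The stabilizer acts on $T_pM$ faithfully and through $\SU(3)$, so it is trivial.

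For $s=0$, (3.1) is the standard structure. In general it is obtained by rotating the triple $\omega^{14}+\omega^{25}$, $\omega^{12}-\omega^{45}$, $\omega^{15}-\omega^{24}$, and such a rotation is induced by $\SO(4)$. Thus (3.1) is an $\SU(3)$-structure with $(\omega^i)$ orthonormal and $\Omega(e_1,e_2)=-s$. As $\SU(3)$ is transitive on orthonormal pairs with a given value of $\Omega$, we obtain (3.1) with $s=-\Omega(n_1,n_2)$. Changing the signs of $s,\omega^2,\omega^3,\omega^5,\omega^6$ preserves (3.1) and reverses $\omega^{3456}$.\done

When $s=0$, these are the adapted coframes of \cite{Mad}.

\subsection{The Manifold $Z$}

Let $\g$ be any $4$-dimensional Lie algebra, and let $\delta$ be the exterior derivative on left-invariant forms. Fix a non-zero $\vol\in\Lambda^4\g^*$. For a $3$-form $\gamma$, define $\gamma^\sharp\in\g$ by $\gamma=\iota_{\gamma^\sharp}\vol$. Then $\delta\gamma=-\operatorname{tr}(\operatorname{ad}\gamma^\sharp)\,\vol$. Writing $P=\frac13\delta\nu$, we set
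$$Z=\left\{(\nu,Q)\in\Lambda^2\g^*\times\Lambda^3\g^* \ \colon\ \delta Q=2\,\nu\wedge\nu,\ \ \nu(Q^\sharp,P^\sharp)>0\right\}.$$
Since $\nu\neq0$ on $Z$, this is an analytic $9$-manifold, possibly empty.

A point $z\in Z$ determines the following objects analytically. Put
$$\mu=\nu(Q^\sharp,P^\sharp)^{1/2},\qquad e_3=-P^\sharp/\mu,\qquad e_6=Q^\sharp/\mu,$$
so that $\nu(e_3,e_6)=1$. Let $K$ be the $\nu$-orthogonal complement of $\operatorname{span}(e_3,e_6)$. Let $\omega^3,\omega^6$ be dual to $e_3,e_6$ and vanish on $K$. We regard forms on $K$ as forms on $\g$ that annihilate $e_3$ and $e_6$. There are a unique area form $\varepsilon$ on $K$ and unique $s,t$, with $t>0$ and $s^2+t^2=1$, such that $t\,\omega^3\wedge\varepsilon\wedge\omega^6=\mu\,\vol$ and $\nu|_K=s\varepsilon$. Then
\begin{equation*}
\nu=\omega^{36}+s\varepsilon,\qquad Q+iP=-t\,\varepsilon\wedge(\omega^3+i\omega^6). \tag{3.2}
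\end{equation*}

For $p\in M^\circ$, let $z(p)=(\nu,Q)$ be the pullback of $(\Omega,\re\Upsilon)$ by $g\mapsto gp$. By (1.1), $P$ is the pullback of $\im\Upsilon$, and $\delta Q=2\nu\wedge\nu$. Apply Lemma 3.1 with the orientation $\vol$. It shows that $z(p)\in Z$ and that the two sets of notation agree, with $K=\operatorname{span}(e_4,e_5)$ and $\varepsilon=\omega^{45}$. Thus $z(p)$ determines the metric of the orbit except for an inner product on $K$ with area form $\varepsilon$.

\subsection{The Structure Equations}

To a normal vector $h=h_1e_1+h_2e_2$, attach the vector $X=h_1e_4+h_2e_5\in K$ and its metric dual $\xi=h_1\omega^4+h_2\omega^5\in K^*$. By (3.1), the forms $\iota_h\Omega$ and $\iota_h\Upsilon$ restrict to the orbit as $t\xi$ and
$$\beta=(s\xi+i\,\iota_X\varepsilon)\wedge(\omega^3+i\omega^6).$$
In particular, $(X,\xi)$ does not depend on the adapted coframe. A \textit{normal curve} is a curve in $M^\circ$ orthogonal to the orbits.

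\head{Lemma 3.2} Along a normal curve $p(\tau)$, we have
\begin{equation*}
\dot\nu=t\,\delta\xi+3\im\beta,\qquad \dot Q=\delta\re\beta+4t\,\xi\wedge\nu. \tag{3.3}
\end{equation*}
For arbitrary $z\in Z$ and $(X,\xi)\in K\oplus K^*$, the vector (3.3) is tangent to $Z$.

\pf The map $(\tau,g)\mapsto g\,p(\tau)$ pulls $(\Omega,\Upsilon)$ back to the pair
\begin{equation*}
\left(\nu+d\tau\wedge t\xi,\ \ Q+iP+d\tau\wedge\beta\right). \tag{3.4}
\end{equation*}
The $d\tau$-components of (1.1) for this pair are (3.3). The derivative of $\delta Q-2\nu\wedge\nu$ along (3.3) is $-12(t\,\xi\wedge P+\nu\wedge\im\beta)$, and both terms vanish by (3.2).\done

\subsection{The Acting Lie Group}

\head{Proposition 3.3} The principal orbits are all coisotropic if and only if $\g$ is unimodular.

\pf Unimodularity means that $\delta$ vanishes on $\Lambda^3\g^*$. It therefore implies $2\nu\wedge\nu=\delta Q=0$. Conversely, suppose that $\nu\wedge\nu\equiv0$. Then $s\equiv0$ and $\delta Q\equiv0$, so (3.3) gives $0=\delta\dot Q=4\,\delta(\xi\wedge\nu)$ for every $\xi\in K^*$. Hence $Q$, $P$, $\omega^4\wedge\nu$ and $\omega^5\wedge\nu$ are closed. By (3.2), they span $\Lambda^3\g^*$.\done

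\head{Proposition 3.4} The manifold $Z$ is empty if and only if $\g\cong\R^4$ or $\g\cong\mathfrak{r}$.

\pf Every $2$-plane in $\g$ is a subalgebra exactly when $[X,Y]=\ell(X)Y-\ell(Y)X$ for some $\ell\in\g^*$ \cite[Example 1.7]{Mil}. This is the case exactly for $\R^4$ and $\mathfrak{r}$. For these algebras, $\delta\gamma=-j\,\ell\wedge\gamma$ on $j$-forms. At a point of $Z$, the equations $\delta\nu=3P$ and $\delta Q=2\nu\wedge\nu$ would give, by (3.2),
$$2s\,\ell(e_6)=3t,\qquad -3t\,\ell(e_6)=4s.$$
Then $9t^2+8s^2=0$, which is impossible.

Now suppose that some $2$-plane is not a subalgebra, and put $\chi=\operatorname{tr}\circ\operatorname{ad}$. Such planes form an open set. So we can choose one, $\Pi=\operatorname{span}(X,Y)$, with $\Pi\not\subset\ker\chi$ if $\chi\neq0$. The hyperplane $\Pi'=\Pi+\R[X,Y]$ then does not contain $\ker\chi$. Let $\nu$ be a $2$-form with kernel $\Pi$. We have
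$$3\,\vol(P^\sharp,X,Y,\cdot)=\delta\nu(X,Y,\cdot)=-\nu([X,Y],\cdot),$$
and this is a non-zero covector with kernel $\Pi'$. Hence $P^\sharp\in\Pi'\setminus\Pi$, and $\nu(\cdot,P^\sharp)$ also has kernel $\Pi'$. We may therefore choose $Q^\sharp\in\ker\chi$ with $\nu(Q^\sharp,P^\sharp)>0$. Since $\delta Q=0=\nu\wedge\nu$, we get $(\nu,Q)\in Z$.\done

\section{Local Existence and Generality}

Let $G$ be a connected $4$-dimensional Lie group with $Z\neq\emptyset$. We identify two germs $(M,p)$ and $(M',p')$ if there is a $G$-equivariant isomorphism between invariant neighborhoods that takes $p$ to $p'$.

\head{Proposition 4.1} Let $(z,X,\xi)(\tau)$ be an analytic solution of (3.3) near $\tau=0$, with $z\in Z$ and $\xi(X)=1$. Then it is induced by an analytic unit-speed normal curve $p(\tau)$ for a cohomogeneity-two action of $G$. The germ $(M,p(0))$ is unique.

\pf On $I\times G$, put $\omega^1=d\tau$, $\omega^4=\xi$ and $\omega^5=\iota_X\varepsilon$. Then $\omega^{45}=\varepsilon$ and $e_4=X$. The pair (3.4) is the restriction of (3.1) to the hyperplane $\omega^2=0$. It satisfies (1.1): the components along $G$ hold by the definitions of $P$ and $Z$, and the others are (3.3). So it is nearly hypo.

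Theorem 2.1 and Lemma 2.2 give a left-invariant nearly-K\"{a}hler structure on $I\times I'\times G$, on which $G$ acts freely and properly. The coframe $\omega^1,\omega^3,\dots,\omega^6$ of the hypersurface is orthonormal, so $p(\tau)=(\tau,0,1)$ is as required. Any other solution induces the same pair (3.4) on the hypersurface swept out by its curve. The isomorphism supplied by Lemma 2.2 is equivariant, because it is defined by normal geodesics.\done

Fix $z_0\in Z$. Near $z_0$, fix an analytic coframe $\vartheta^4,\vartheta^5$ of $K$ with $\vartheta^4\wedge\vartheta^5=\varepsilon$. Each inner product on $K$ with area form $\varepsilon$ has exactly one orthonormal coframe of the form
\begin{equation*}
\omega^4=e^{v_1}\vartheta^4+v_2\vartheta^5,\qquad \omega^5=e^{-v_1}\vartheta^5. \tag{4.1}
\end{equation*}
A germ $(M,p)$ with $z(p)=z_0$ thus carries analytic functions $v_1,v_2$ near $p$. It also carries the unit normal vector field $e_1$ for which $\xi=\omega^4$. Let $p(\tau)$ be the integral curve of $e_1$ through $p$.

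\head{Theorem 4.2} The map $(M,p)\mapsto\big(v_1(p(\tau)),v_2(p(\tau))\big)$ is a bijection from the germs with $z(p)=z_0$ to the pairs of convergent power series in $\tau$.

\pf Given $v_1(\tau)$ and $v_2(\tau)$, define $\xi=\omega^4$ and $X=e_4$ by (4.1). By Lemma 3.2, (3.3) becomes an analytic time-dependent ODE on $Z$. It has a unique solution with $z(0)=z_0$. A germ maps to $(v_1,v_2)$ precisely when it induces this solution along a normal curve starting at $p$. By Proposition 4.1, there is exactly one such germ.\done

Lemma 3.1, Proposition 3.4 and Theorem 4.2 together prove Theorem 1.1(a).

\section{The Case of $\g=\cpt$}

\subsection{A First Integral}

Let $X_0$ be central and $[X_1,X_2]=X_3$ cyclically. Let $\theta^0,\dots,\theta^3$ be the dual basis, and take $\vol=\theta^{0123}$. Identify $y\in\R^3$ with $\sum y_i\theta^i$, and put $\ast y=y_1\theta^{23}+y_2\theta^{31}+y_3\theta^{12}=-\delta y$. In the notation of \S1.1,
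$$\nu=\theta^0\wedge a+\ast b,\qquad Q=f\theta^{123}-\theta^0\wedge\ast c,\qquad Q^\sharp=(f,c),\qquad 3P^\sharp=(0,-a).$$
The group $G$ acts on $(a,b,c)$ through $\SO(3)$. Put $n=fa+b\times c$, and define the invariants
\begin{gather*}
A=|a|^2,\qquad B=|b|^2,\qquad C=|c|^2,\qquad k=a\cdot c,\qquad u=b\cdot c,\\
D=a\cdot(b\times c),\qquad E=|a\times c|^2,\qquad W=-a\cdot n.
\end{gather*}
Then $Z=\{a\cdot b=0,\ W>0\}$, and on $Z$ we have $s=0$ and $W=3\mu^2$. Since $a\times n=kb$ and $b\times(a\times c)=ua$, we also have
\begin{equation*}
E=AC-k^2,\qquad W^2=A|n|^2-Bk^2,\qquad D=-W-fA,\qquad Au^2=BE-D^2. \tag{5.1}
\end{equation*}

Write $X=(x_0,x)$ and $\xi=y_0\theta^0+y$. The conditions $X\in K=\ker\nu$ and $\xi\in K^*$ read
\begin{equation*}
a\cdot x=0,\qquad x_0a=x\times b,\qquad a\cdot y=0,\qquad fy_0+c\cdot y=0. \tag{5.2}
\end{equation*}
Since $\beta=\iota_XP-i\,\iota_XQ$, the structure equations (3.3) become
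\begin{align*}
\dot a&=3\,x\times c, & \dot c&=\tfrac13\,a\times x+4\,y\times a-4y_0b, \tag{5.3}\\
\dot b&=-y-3fx+3x_0c, & \dot f&=4\,y\cdot b.
\end{align*}

\head{Lemma 5.1} The function $k$ is constant on $M$.

\pf By (5.3), $\dot k=-4y_0\,a\cdot b=0$. Now use that $k$ is $G$-invariant and that $M^\circ$ is connected and dense.\done

\subsection{Pseudo-Holomorphic Curves and the Monge--Amp\`{e}re Equation}

The group $\SO(3)$ acts freely on $\{u\neq0\}\subset Z$. Let $Y^6$ be the quotient, and put
\begin{equation*}
F=|n|^2-\frac{fC}{4}+\frac{AB}{9}+\frac{5fA}{36},\qquad F_1=\frac{2B+f}{9},\qquad F_2=\frac{A-9C}{12}. \tag{5.4}
\end{equation*}
From $(A,f,F,F_1,F_2,k)$ we recover $B,C,|n|^2$ by (5.4), and then $E,W,D,u^2$ by (5.1). So these six functions identify each of the parts $\{u>0\}$ and $\{u<0\}$ of $Y$ with the open set
$$\{A>0,\ \ B>0,\ \ A|n|^2>Bk^2,\ \ BE>D^2\}\subset\R^6.$$
Define
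$$\Theta=dF-F_1\,dA-F_2\,df,\qquad \mathcal{D}=\ker(dk,\Theta)\subset TY.$$

By (5.2), the vectors $U_1=(0,b)$ and $U_2=(-u,a\times c)$ lie in $K$. Evaluating $\varepsilon\wedge\nu=\mu\,\vol$ on $U_1,U_2,X_0,(0,a)$ gives $\varepsilon(U_1,U_2)=\mu u$. So they form a basis of $K$ when $u\neq0$. Write $X=X^1U_1+X^2U_2$ and $\xi_j=\xi(U_j)$.

\head{Lemma 5.2} Where $u\neq0$, the equations (5.3) induce an isomorphism $K\oplus K^*\to\mathcal{D}$, given by
\begin{align*}
\dot A&=6(DX^1-EX^2), & \dot f&=4\xi_1, \tag{5.5}\\
\dot F_1&=\tfrac43\left(-fBX^1+(fD-u^2)X^2\right), & \dot F_2&=-6\xi_2.
\end{align*}

\pf From (5.2) and (5.3), we obtain
\begin{gather*}
\dot A=-6\,x\cdot(a\times c),\qquad \dot B=-2\xi_1-6f\,x\cdot b+6x_0u,\qquad \dot C=\tfrac19\dot A+8\xi_2, \tag{5.6}\\
\dot n=c\times y+\tfrac13(b\cdot x)\,a,\qquad n\cdot\dot n=f\xi_2-C\xi_1-\tfrac13W\,b\cdot x.
\end{gather*}
The first line and (5.3) give (5.5). When $X=0$, we find $\dot F=(\frac13A-3C)\xi_1=F_2\dot f$. When $\xi=0$, we find
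$$\dot F-F_1\dot A=\tfrac19\left(A\dot B-B\dot A-6W\,b\cdot x\right),$$
which vanishes for $X=U_1$ and for $X=U_2$ by (5.1). So the image lies in $\mathcal{D}$. The map is injective because $D(fD-u^2)-fBE=u^2W\neq0$.\done

Define a complex structure on $\mathcal{D}\cong K\oplus K^*$ by
$$\mathbb{J}(X,\xi)=(X',\iota_X\varepsilon),\qquad\text{where } \iota_{X'}\varepsilon=-\xi.$$
Extend it to $TY$ by $\mathbb{J}\partial_k=\partial_F$. A $\mathbb{J}$-holomorphic curve is tangent to $\mathcal{D}$ exactly when $k$ is locally constant on it.

Call a complex line in $\mathcal{D}$ \textit{positive} if $\xi(X)>0$ on its non-zero vectors. Normalize such a vector by $\xi(X)=1$, and put $\omega^4=\xi$ and $\omega^5=\iota_X\varepsilon$. The line is then spanned by $(e_4,\omega^4)$ and $(e_5,\omega^5)$. Thus \textit{the positive complex lines are the graphs of the inner products on $K$ with area form $\varepsilon$}. An immersed $\mathbb{J}$-holomorphic curve tangent to $\mathcal{D}$ is positive if its tangent lines are.

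Inverting (5.5) shows that the bilinear form $\mathsf{H}=X^1\otimes\xi_1+X^2\otimes\xi_2$ on $\mathcal{D}$ is given by
\begin{equation*}
144\,u^2W\,\mathsf{H}=\left[6(fD-u^2)\,dA+27E\,dF_1\right]\otimes df-\left[4fB\,dA+18D\,dF_1\right]\otimes dF_2. \tag{5.7}
\end{equation*}

\head{Theorem 5.3} (a) Where $u\neq0$, the map $\Sigma\to Y$ induced by $z$ is a positive $\mathbb{J}$-holomorphic curve in a level set of $k$, and $\mathsf{H}$ is the quotient metric. Conversely, every such smooth curve arises locally from a $G$-invariant nearly-K\"{a}hler structure, which is unique up to equivariant isomorphism.

(b) These curves are exactly the surfaces on which $dk=\Theta=0$ and $\mathsf{H}$ is symmetric and positive-definite. Where $dA\wedge df\neq0$, they are the $1$-jets of the solutions $F(A,f)$, with $\mathsf{H}>0$, of the elliptic equation
\begin{equation*}
18D\left(F_{AA}F_{ff}-F_{Af}^2\right)-27E\,F_{AA}+4fB\,F_{ff}+6(u^2-fD)=0. \tag{5.8}
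\end{equation*}
Its coefficients are computed from (5.4) and (5.1), with $F_1=F_A$ and $F_2=F_f$. At the remaining points, the same holds after the partial Legendre transformation to the function $F-fF_2$ of $(A,F_2)$.

\pf (a) The first statement follows from Lemmas 3.2 and 5.2, because $\xi$ is the metric dual of $X$.

For the converse, write an immersed $\mathbb{J}$-holomorphic curve locally as a graph over a tangent line. The graph solves a determined first-order elliptic system with analytic coefficients. Hence the curve is analytic \cite{Mor}. By Cauchy--Kovalevskaya uniqueness, it is locally determined by any analytic arc that it contains.

Choose such an arc, parametrized so that $\xi(X)=1$. At each point of $Z$ over the arc, the velocity determines $(X,\xi)$ by Lemma 5.2. Integrating (3.3) therefore lifts the arc to $Z$, uniquely up to $\SO(3)$. Proposition 4.1 gives a structure whose curve in $Y$ contains the arc, and which thus induces the given curve. Any other such structure has a normal curve over the arc. After translation by an element of $G$, that curve induces the same lift, so Proposition 4.1 also gives uniqueness.

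(b) A plane in $\mathcal{D}$ on which $\mathsf{H}$ is symmetric and positive-definite is the graph of an inner product on $K$. By (5.5), on $\mathcal{D}$ we have
$$d\Theta=dA\wedge dF_1+df\wedge dF_2=24\left(\varepsilon(U_1,U_2)^2\,X^1\wedge X^2-\xi_1\wedge\xi_2\right).$$
So $d\Theta$ vanishes on the plane exactly when the inner product has area form $\varepsilon$. Since $\Theta=0$ on a surface implies $d\Theta=0$ there, the first claim follows.

If $A$ and $f$ are coordinates on the surface, then $\Theta=0$ says that $F_1=F_A$ and $F_2=F_f$. The symmetry of (5.7) is then (5.8). On a solution, the symbol of the linearization of (5.8) has determinant
$$(18DF_{ff}-27E)(18DF_{AA}+4fB)-324D^2F_{Af}^2=108\,u^2W>0,$$
so the equation is elliptic. Finally, (5.5) shows that $dA\neq0$ and $df\wedge dF_2\neq0$ on the surface. Hence $(A,F_2)$ are coordinates wherever $(A,f)$ are not. The partial Legendre transformation is a contact transformation, so it takes (5.8) to another elliptic Monge--Amp\`{e}re equation.\done

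\rmk The round $\Sph^6$, with the action of $\mathrm{U}(2)\subset\SU(3)$, corresponds to $k=0$ and $F=-f^3-\frac{1}{72}A(-8f)^{3/2}$, for a suitable scale of $X_0$. $\Box$

\subsection{The Degenerate Case}

By analyticity, $u\neq0$ on a dense open set unless $u\equiv0$. In the latter case, the local cohomogeneity drops.

\head{Proposition 5.4} If $u\equiv0$, then an open subset of $M$ is foliated by hypersurfaces, along each of which all germs of $(\Omega,\Upsilon)$ are isomorphic.

\pf We show that, on some invariant open set:

(i) the inner product on $K$ is a smooth function of $z$;

(ii) the $\SO(3)$-orbit of $z$ is constant along the leaves of a foliation of $\Sigma$ by curves.

\noindent This suffices. Indeed, by (i) the functions $v_1,v_2$ of \S4 are functions of $z$, so (3.3) determines them along $p(\tau)$ from $z(p)$. By Theorem 4.2, $z(p)$ then determines the germ at $p$.

Suppose first that $b\equiv0$. Then $x_0=0$, $f$ is constant, and $y=-3fx$. So the inner product is $-3f|x|^2$. By (5.6), $\dot C=(\frac19+4f)\dot A$. The orbit of $z$ is determined by $A,C,f,k$, so it is constant along any curve on which $A$ is constant.

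Otherwise, work where $b\neq0$. There $a\times c=-(D/B)b$, and the orbit of $z$ is determined by $A,B,f,W,k$. Use the basis $U_1$ and $U_3=(-B,a\times b)$ of $K$, with components $X^1,X^3$ and $\xi_1,\xi_3$. Modulo multiples of $X^1$ by invariant functions of $z$, (5.3) and (5.6) give
$$\dot A\equiv0,\qquad \dot B\equiv-2\xi_1,\qquad \dot f\equiv4\xi_1,\qquad \dot W\equiv(D/B)\,\xi_1.$$
By (5.2), $y_0=D\xi_3/(BW)$. Putting $\Gamma=4BW+fD$, we get from (5.3) that
$$0=\dot u=\frac{\Gamma}{BW}\,\xi_3-\left(3fD+3BC+\tfrac13AB\right)X^3.$$
Where $\Gamma\neq0$, this expresses $\xi_3$ as a function of $z$ times $X^3$. If $\Gamma$ vanishes identically, then $D\neq0$ and $0=\dot\Gamma\equiv12D\,\xi_1$, so $\xi_1$ is a function of $z$ times $X^1$.

In either case, $U_1$ and $U_3$ are orthogonal and one of their lengths is a function of $z$. The area form determines the other length, which proves (i). Along the curves $X^1=0$ we also have $\xi_1=0$, which proves (ii).\done

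\subsection{An Obstruction to a Weierstrass Formula}

\head{Definition} A \textit{finite Weierstrass formula} at a germ $(M,p)$ consists of a holomorphic germ $h_0\colon\Sigma\to\C^m$ and a real-analytic function $R$ near its image, with the following property. For every analytic one-parameter family of $G$-invariant nearly-K\"{a}hler germs through $(M,p)$, we have $f_\lambda=R\circ h_\lambda$. Here $h_\lambda$ is some smooth family of maps through $h_0$, each holomorphic for the corresponding quotient metric.
\medskip

The components of $h_\lambda$ need not be independent. They may include a coordinate, free holomorphic data, and finitely many derivatives and iterated integrals of such data.

\head{Theorem 5.5} Let $M=\SU(2)^3/\Delta\SU(2)$ be the homogeneous $\Sph^3\times\Sph^3$, and let $G=\SU(2)\times\mathrm{U}(1)\times\{1\}$. There is no finite Weierstrass formula at $(M,p)$.

\pf Let $\varphi$ denote the first variation of $f$ in a family as above.

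\textit{Step 1: The background.} The third $\SU(2)$ commutes with $G$ and is transitive on $\Sigma=\Sph^2$. So $f$ and $A$ are constant, whence $b=0$ and $a\times c=0$ by (5.3) and (5.6).

For any structure, let $y^{(1)},y^{(2)}$ be the values of $y$ on an orthonormal pair of normal vectors $e_1,e_2$. Let $\eta$ be the divergence of the $\R^3$-valued $1$-form $y$ in the normal directions. For a unit normal vector, (5.2) and (5.3) give $y\cdot\dot b=-|y|^2-3f$. Hence, with $\Delta=\operatorname{div}\operatorname{grad}$ on $\Sigma$,
\begin{equation*}
\Delta f=4\,\eta\cdot b-4\left(|y^{(1)}|^2+|y^{(2)}|^2\right)-24f. \tag{5.9}
\end{equation*}
Restricting $\varepsilon=-\iota_{e_3}Q$ to $\mathfrak{su}(2)$ gives $|y^{(1)}\times y^{(2)}|^2=f^2A/(3W)$.

On the background $y=-3fx$, so $y^{(1)}$ and $y^{(2)}$ are orthogonal, of squared length $-3f$. Thus $9f^2=-f/3$, that is, $f=-\frac1{27}$. It follows that $|X_i|^2=\frac19$ for $i=1,2,3$. The metric is normal homogeneous, so the standard generators have squared length $\frac16$ in each factor of $\SU(2)^3$. The quotient of $M$ by the first factor is then a round $3$-sphere of curvature $3$. Its Hopf quotient $\Sigma$ has curvature $12$ (cf.\ \cite[Theorem 6.3]{Mad}).

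\textit{Step 2: The linearization.} On the background, the vector field $\sum_j(\eta\cdot y^{(j)})e_j$ on $\Sph^2$ is rotation-invariant, hence zero. So $\eta$ is parallel to $a$. Since $a\cdot b\equiv0$, the first variation of $\eta\cdot b$ vanishes. So does that of $D$, and so does that of the non-negative function $|y^{(1)}|^2+|y^{(2)}|^2-2|y^{(1)}\times y^{(2)}|$. To first order, (5.9) is therefore $\Delta f=-8\sqrt{-f/3}-24f$, which gives
$$\Delta\varphi=-12\varphi.$$

These variations span an infinite-dimensional space. To see this, choose $\vartheta^4,\vartheta^5$ in \S4 orthonormal at $p$, and replace $v_1(\tau)$ by $v_1(\tau)+\lambda\tau^j$, where $j\geq1$. By Lemma 2.2, this gives an analytic family. Along $p(\tau)$, the variation of $z$ is $O(\tau^{j+1})$, and that of $y$ is $\tau^jy(0)+O(\tau^{j+1})$. Since $\ddot f=4\dot y\cdot b-4|y|^2-12f$, the function $\varphi(p(\tau))$ vanishes to order exactly $j+2$.

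\textit{Step 3: The contradiction.} We use the idea of Laplace's cascade method. Rescale $\Sigma$ to curvature $1$, with metric $\rho\,|dw|^2$, and write $\partial=\partial_w$. Then $\partial\overline\partial\log\rho=-\frac12\rho$ and $\partial\overline\partial\varphi=-\frac14\rho\varphi$. Put $\varphi_0=\varphi$ and, for $j\geq0$,
$$\varphi_{j+1}=\rho^j\,\overline\partial(\rho^{-j}\varphi_j),\qquad \varphi_{-j}=\overline{\varphi_j}.$$
Induction gives $\partial\varphi_j=\frac14(j^2-j-1)\rho\,\varphi_{j-1}$ for $j\geq1$, and this coefficient is never zero. So for every integer $j$, the function $\partial\varphi_j$ is a nowhere-zero multiple of $\varphi_{j-1}$ plus a multiple of $\varphi_j$. Likewise, $\overline\partial$ raises the index.

Suppose that a finite Weierstrass formula exists. Use isothermal coordinates that depend analytically on $\lambda$. This does not change $\varphi$, because $f_0$ is constant. Then
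$$\varphi=\sum_{i=1}^m\left(r_ig_i+\overline{r_i}\,\overline{g_i}\right),$$
where the $g_i$ are holomorphic and the analytic functions $r_i$ are independent of the family.

By linear algebra over the field of fractions of analytic germs, there is a non-zero operator $L_1$, polynomial in $\overline\partial$ with analytic coefficients, that kills every $r_i$. Then $L_1\varphi$ is a combination of finitely many fixed functions, with anti-holomorphic coefficients. In the same way, there is a fixed non-zero operator $L_2$, polynomial in $\partial$, with $L_2L_1\varphi=0$.

Expanded in the $\varphi_j$, the expression $L_1\varphi$ has a non-zero coefficient. Following its lowest term, we see that $L_2L_1\varphi=0$ is a fixed non-trivial relation $\sum_{j=j_1}^{j_2}\gamma_j\varphi_j=0$, with $\gamma_{j_1}\gamma_{j_2}\not\equiv0$. At a point where $\gamma_{j_1}\gamma_{j_2}\neq0$, the derivatives of this relation determine every $\varphi_j$ from $\varphi_{j_1},\dots,\varphi_{j_2}$. They therefore determine the analytic function $\varphi$. So the variations span a finite-dimensional space, contradicting Step 2.\done

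\section{Compact Examples}

In this section we prove Theorem 1.5. Let $M$ be compact and simply-connected. Then $G$ is compact, and Theorem 1.1 gives $\g=\cpt$.

\head{Proposition 6.1} If every orbit is $4$-dimensional, then $M$ is diffeomorphic to $\Sph^3\times\Sph^3$.

\pf The quotient $M/G$ is a closed $2$-orbifold with trivial orbifold fundamental group. Hence it is a weighted projective line $\Sph^3/\Sph^1$, and $\pi_2^{\mathrm{orb}}(M/G)=\mathbb{Z}$. We obtain an exact sequence
$$0\to\pi_2(M)\to\mathbb{Z}\to\pi_1(G)\to0.$$
Since $\pi_1(G)$ is infinite, $\pi_2(M)=0$. A closed $2$-connected $6$-manifold is diffeomorphic to $\Sph^6$ or to a connected sum of copies of $\Sph^3\times\Sph^3$ \cite{Wall}. As $X_0$ has no zeros, $\chi(M)=0$, so there is exactly one copy.\done

\head{Proposition 6.2} If some orbit has dimension less than $4$, then $k=0$. Whenever $k=0$, there is an involution as in Theorem 1.5(b).

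\pf Let $(x_0,x)\neq0$ lie in the isotropy algebra of a point. At that point, it annihilates both $\nu$ and $3P=\theta^0\wedge\ast a$. This gives $a\cdot x=0$, $a\times x=0$ and $x_0a=0$. So $a=0$ there, and $k=0$ by Lemma 5.1.

Now let $k=0$, and choose $p\in M^\circ$ with $a(p)$ on the third axis. The vectors $b,c,x,y$ are all orthogonal to $a$. By (5.3), $a$ therefore stays on the third axis along an analytic unit-speed normal curve from $p$.

The automorphism $T=\operatorname{diag}(-1,-1,-1,1)$ of $\g$ inverts the center of $\SU(2)\times\R$, so it integrates to an automorphism of $G$. Along the curve, we have
$$T^*\nu=-\nu,\qquad T^*P=-P,\qquad T^*Q=Q,\qquad TX=-X,\qquad T^*\xi=-\xi.$$
Thus $(\tau,g)\mapsto(\tau,T(g))$ negates the first form in (3.4) and conjugates the second. The pair $(-\Omega,\overline\Upsilon)$ is also nearly-K\"{a}hler, with the same metric. By Lemma 2.2, our map extends to a local isometry $\sigma$ that fixes $p$, with $\sigma^*\Omega=-\Omega$ and $\sigma^*\Upsilon=\overline\Upsilon$. Since $M$ is complete, simply-connected and analytic, $\sigma$ extends to a global isometry \cite[Ch.~VI, \S6]{KN}, and these identities persist.

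At $p$, the differential of $\sigma$ fixes $e_1,e_3$ and negates $e_4,e_5,e_6$. Because $\sigma^*\Omega=-\Omega$, it also fixes $e_2$. Hence $\sigma^2=\mathrm{Id}$. The component of the fixed set through $p$ is a closed totally geodesic $3$-fold on which $\Omega$ vanishes. It contains the image of the normal plane $\operatorname{span}(e_1,e_2)$ under $\exp_p$, and this image meets every orbit.\done

\end{document}
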